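\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\usepackage[T1]{fontenc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\negl}{O(L^{-\infty})}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Id}{Id}
\numberwithin{equation}{section}

\title{Convergence of Stokesian Dynamics and of the Method of Reflections without Separation of the Particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

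\begin{document}
\maketitle

\begin{abstract}
We consider Stokes flow around disjoint rigid spheres of comparable radii, with no condition on the gaps or the volume fraction. Simulations of such suspensions commonly truncate the multipole expansion at an order $L$ and add two-body lubrication corrections; the case $L=1$ is Stokesian Dynamics. We prove that, if the corrections act on relative motions, the resulting resistance matrix is within a fixed factor of the exact one for every $L$ and has relative error $O(L^{-s})$ for some $s>0$. Both bounds are uniform in the number of particles and in the gaps. We also prove that the method of reflections, supplemented by two-body reflections and a coarse correction, converges in $\dot H^1$ at a geometric rate which is independent of the configuration.
\end{abstract}

\section{Introduction}

Fix $\lambda\in(0,1]$. Let $B_i=B_{R_i}(X_i)$, $i\in I$, be balls in $\R^3$ such that
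\begin{equation}\label{eq:ass}
\lambda\le R_i\le 1,\qquad \delta_{ij}:=|X_i-X_j|-R_i-R_j>0\quad (i\ne j).
\end{equation}
We assume nothing else about their positions. The fluid velocity satisfies
\begin{equation}\label{eq:stokes}
-\Delta v+\nabla p=f,\quad \dv v=0\quad\text{outside the balls},\qquad ev=0\quad\text{in each }B_i,
\end{equation}
where $ev$ is the symmetric gradient. In the resistance problem the rigid motions of the balls are given. In the mobility problem the forces and torques on them are given.

There are two classical ways to solve these problems. The method of reflections repeatedly corrects the boundary conditions one particle at a time. The multipole method expands the force density on each sphere up to a degree $L$. Both deteriorate when particles come close, because the resistance of two spheres against approach grows like $\delta_{ij}^{-1}$. The standard remedy, due to Durlofsky, Brady and Bossis \cite{DBB}, is to approximate the resistance matrix $\cR$ by
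\begin{equation}\label{eq:SDintro}
\cR^L+\sum_{\text{neighbours }i,j}\big(\cR_{ij}-\cR^L_{ij}\big).
\end{equation}
Here $\cR^L$ is the many-body multipole approximation, and $\cR_{ij}$, $\cR_{ij}^L$ are the exact and the truncated matrix of the pair $i,j$ alone. The main purpose of this paper is to justify \eqref{eq:SDintro} uniformly over all configurations.

\subsection{The lubrication correction in the simulation of suspensions}

With forces, torques and stresslets as the only multipoles, \eqref{eq:SDintro} is the method of Stokesian Dynamics \cite{DBB,BB}, one of the principal tools for computing the rheology and diffusion of concentrated suspensions. Ladd \cite{Ladd} and Cichocki et al.\ \cite{CFHWB} extended it to higher orders $L$. Cichocki, Ekiel-Je\.zewska and Wajnryb \cite{CEW} observed that the collective motion of each pair has to be removed before the correction is applied, and we study the scheme in this form. Sangani and Mo \cite{SM} and Lefebvre-Lepot, Merlet and Nguyen \cite{LMN} instead add near-contact flows to the multipole or numerical solution. Two-body preconditioners for discs were recently developed in \cite{BTB}.

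The support for \eqref{eq:SDintro} consists of formal asymptotics and numerical tests. The recent paper \cite{GVMC} points out that superposing pair corrections has no rigorous basis once three or more spheres are close. We are not aware of any earlier error bound for it that is uniform in the gaps.

\subsection{The difficulty near contact and previous results}

For a fixed configuration, $\cR^L\to\cR$ as $L\to\infty$, so the convergence of \eqref{eq:SDintro} is trivial. However, a gap of width $\delta$ is resolved only when $L$ exceeds $\delta^{-1/2}$, and the scheme is meant for gaps that are not resolved. One has to show that the truncation misses the same amount of energy in a given gap whether or not other particles are present. This is not a local statement, since a truncation of spherical harmonics couples all gaps on the same sphere.

The method of reflections was interpreted through orthogonal projections by Luke \cite{Luke}; see also \cite{HV,LLS}. Our starting point is the work of H\"ofer \cite{Hoefer}. He proved that a relaxed version converges in $\dot H^1$ for the mobility problem whenever the balls are disjoint. The convergence is geometric if the balls remain disjoint after enlargement by a factor $\theta>1$, at a rate depending on $\theta$. He also obtained rates in $\dot W^{1,q}$ for well separated particles and raised the problem of treating more general configurations. Coarse corrections were introduced in \cite{CGHS}. Park \cite{Park} proved that a two-level method for the Dirichlet problem has a condition number independent of the number of particles, with a bound that depends on a separation parameter. The multipole error bounds of Hassan and Stamm \cite{HS} for dielectric spheres are also independent of the number of particles and also assume separation.

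For small gaps, there are rigorous lubrication asymptotics for a single gap \cite{HK} and network approximations of the dissipation \cite{BBP,BGN}. The effective viscosity without uniform separation is studied in \cite{Due}. These works do not address the truncation in \eqref{eq:SDintro}.

\subsection{Outline of the main results}

Theorem \ref{th:SD} shows that the corrected resistance matrix is equivalent to the exact one for each $L\ge1$, and that its relative error is $O(L^{-s})$. It also gives the same rate for the velocity field in the splitting of \cite{LMN}. Theorem \ref{th:refl} provides a method of reflections with a geometric rate for every configuration. All constants depend only on $\lambda$. Proposition \ref{pr:nec} shows that the first theorem fails if collective motions are not removed, and that the second fails for methods built only from clusters of bounded size.

The main step is an explicit formula for the truncation error, Proposition \ref{pr:formula}. Up to a relative error $O(L^{-s})$, it is a sum over the gaps. Each term is the energy lost in a planar lubrication problem when pressure and shear stress are restricted to wave numbers below $L/\max(R_i,R_j)$. The planar problem can be dilated, and this is how we control the effect of the sharp truncation. The trial fields in a gap are the classical ones of lubrication theory, as in \cite{HK,BBP}. Theorem \ref{th:refl} follows the pattern of Schwarz theory \cite{TW}, and we use Widman's hole-filling argument twice.

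Our exponent $s$ is not explicit, and we do not claim that it is optimal. All estimates are in the energy norm and in the whole space. Unlike \cite{Hoefer}, we need a bound on the ratio of the radii.

Section \ref{s:main} states the results. Section \ref{s:glue} proves Theorem \ref{th:refl} and the first part of Theorem \ref{th:SD}. Section \ref{s:formula} reduces the remaining parts to two lemmas, which are proved in Sections \ref{s:reg} and \ref{s:band}. Section \ref{s:rest} contains the proofs of Corollary \ref{co:mob} and Proposition \ref{pr:nec}.

\section{Setting and main results}\label{s:main}

\subsection{Weak formulation}

Let $\cH=\dot H^1_\sigma(\R^3)$ be the space of divergence free fields with scalar product $(u,w)=\int\nabla u:\nabla w$ and norm $\|\cdot\|$. For $S\subset I$ put
\[
W_S=\{w\in\cH: ew=0\text{ in }B_i\text{ for all }i\in S\},
\]
and let $Q_S$ be the orthogonal projection onto $W_S^\perp$. We write $W=W_I$ and $P=1-Q_I$. As in \cite{Hoefer}, the solution of the mobility problem is $v=Pu$, where $u$ is the flow generated by the same forces in the absence of particles.

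We call two particles \emph{neighbours} if $\delta_{ij}\le2$, and denote the set of such unordered pairs by $\cN$. The constants $c,C,s>0$ depend only on $\lambda$ and may change from line to line. The set $I$ is finite, except in Theorem \ref{th:refl}.

\subsection{The multipole method in terms of orthogonal projections}

A family $V=(V_i)_{i\in I}$ of affine divergence free fields is \emph{admissible} if $eV_i=-E$ for a matrix $E$ independent of $i$. This describes particles with rigid motions $V_i+Ex$ in the ambient flow $Ex$. Let $u_S[V]$ be the element of $\cH$ of least norm which equals $V_i$ in $B_i$ for $i\in S$. The quadratic form of the grand resistance matrix of the particles in $S$ is
\[
\cR_S(V)=\|u_S[V]\|^2 .
\]
The index $S$ is omitted when $S=I$.

Let $\cP_L$ be the vector polynomials of degree at most $L$. The single layer potential of a density $f$ on $\partial B_i$ is the field $g\in\cH$ with $(g,\varphi)=\int_{\partial B_i}f\cdot\varphi$ for all $\varphi\in\cH$. Let $\cM^L_S$ be the span of these potentials for $f\in\cP_L$ and $i\in S$. The multipole approximation of $u_S[V]$ is its orthogonal projection onto $\cM_S^L$. It is the field of least norm that has the same moments of degree at most $L$ as $V_i$ on $\partial B_i$ for each $i\in S$. We denote its squared norm by $\cR_S^L(V)$, so that
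\begin{equation}\label{eq:dist}
\cR_S(V)-\cR_S^L(V)=\dist\big(u_S[V],\cM_S^L\big)^2 .
\end{equation}
For $L=1$ the multipoles are forces, torques and stresslets, and $\cR^1$ is the far field resistance of \cite{DBB}.

The \emph{relative motion} $V^{ij}$ of a pair assigns the rigid motion $\frac12(V_i-V_j)$ to $B_i$ and its negative to $B_j$. The corrected resistance is
\begin{equation}\label{eq:SD}
\cS^L(V)=\cR^L(V)+\sum_{ij\in\cN}\big(\cR_{ij}(V^{ij})-\cR^L_{ij}(V^{ij})\big).
\end{equation}

\subsection{Main results for the multipole method}

\begin{thm}\label{th:SD}
There are $C,s,L_0>0$, depending only on $\lambda$, such that the following holds for every finite configuration satisfying \eqref{eq:ass} and every admissible $V$.
\begin{enumerate}
\item[(i)] For all $L\ge1$, $\ C^{-1}\cR(V)\le\cS^L(V)\le C\cR(V)$.
\item[(ii)] For all $L\geq 1$,
\[
|\cS^L(V)-\cR(V)|\le CL^{-s}\,\cR(V).
\]
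\item[(iii)] For all $L\ge L_0$,
\[
\dist\Big(u[V]-\sum_{ij\in\cN}u_{ij}[V^{ij}],\ \cM^L\Big)\le CL^{-s}\|u[V]\|.
\]
\end{enumerate}
\end{thm}

Part (iii) is constructive. The best approximation in $\cM^L$ is determined by the moments of the field on the spheres, and these are known from $V$ and the two-body solutions.

To state the consequence for the mobility problem, fix $E$ and let $F$ be a linear functional on the rigid motions of the particles, representing forces and torques. The exact motion minimises $\frac12\cR(V)-F(V+Ex)$ among admissible $V$ with $eV_i=-E$.

\begin{cor}\label{co:mob}
Let $V$ be this minimiser, and let $V^L$ be the minimiser with $\cR$ replaced by $\cS^L$. Then
\[
\cR(V^L-V)^{1/2}\le CL^{-s}\,\cR(V)^{1/2}.
\]
For $F=0$, the minimal values, which give the contribution of the particles to the viscosity, agree up to a factor $1+O(L^{-s})$.
\end{cor}

\subsection{Main results for the method of reflections}

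Let $\mathcal F_S$ be the span of the single layer potentials whose densities are rigid motions on $\partial B_i$, $i\in S$. For $ij\in\cN$ put
\[
U_{ij}=\{u_{ij}[V]: V_i,V_j\text{ rigid}\},\qquad \tilde U_{ij}=W_{ij}^\perp\cap(U_{ij}+\mathcal F_{ij}).
\]
Thus $\tilde U_{ij}$ consists of the flows around the rigidly moving pair, with their forces and torques cancelled by the lowest multipoles. Its dimension is at most $12$. Let $Q_0$ be the orthogonal projection onto the closed span of all $\tilde U_{ij}$, and set
\[
T=Q_0+\sum_{i\in I}Q_i+\sum_{ij\in\cN}Q_{ij}.
\]
If there are no neighbours, $T$ is the operator studied in \cite{Hoefer}.

\begin{thm}\label{th:refl}
Let $I$ be finite or countable and assume \eqref{eq:ass}. There are $0<c<C$, depending only on $\lambda$, such that
\[
c\|w-Pw\|^2\le(Tw,w)\le C\|w-Pw\|^2\qquad\text{for all }w\in\cH.
\]
In particular, for $0<\gamma\le1/C$ and all $k\in\mathbb N$,
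\[
\|(1-\gamma T)^k-P\|\le(1-c\gamma)^k .
\]
\end{thm}

The coarse correction $Q_0$ and the use of relative motions in \eqref{eq:SD} are both needed.

\begin{prop}\label{pr:nec}
(a) Fix $D>0$ and let $T_D=\sum_SQ_S$, summed over all sets of particles whose centres are within distance $D$ of each other. For every $n$ there are $n$ unit balls and $w\in W^\perp\setminus\{0\}$ with $(T_Dw,w)\le C_Dn^{-4/3}\|w\|^2$.

(b) Replace $V^{ij}$ by $(V_i,V_j)$ in \eqref{eq:SD}. Then for every $L$ there are arbitrarily large configurations and admissible $V$ for which this expression exceeds $c_L|I|^{2/3}\cR(V)$, with $c_L>0$.
\end{prop}

\section{Proof of Theorem \ref{th:refl} and Theorem \ref{th:SD}(i)}\label{s:glue}

We use Korn's inequality and the Bogovski\u{\i} operator \cite[Section III.3]{Galdi}. On a bounded Lipschitz domain, this operator solves $\dv\phi=f$ for $f$ with mean zero. It is bounded from $H^k_0$ to $H_0^{k+1}$ for $k\geq0$ and preserves $C_c^\infty$. By duality, its norm for $k=0$ also bounds $\|\Pi-\bar\Pi\|_{L^2}/\|\Xi\|_{L^2}$ whenever $\nabla\Pi=\dv\Xi$, where $\bar\Pi$ is the mean of $\Pi$.

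Three balls with disjoint interiors cannot share a boundary point. By compactness there is $r_0=r_0(\lambda)\le\lambda/20$ such that no ball of radius $20r_0$ meets three particles. A pair with $\delta_{ij}\le r_0^2$ is called a \emph{contact}. Let $x_{ij}$ be the midpoint of the shortest segment between its two balls. The balls $B_{5r_0}(x_{ij})$ are pairwise disjoint, and each meets only $B_i$ and $B_j$.

At a contact we label the particles so that $R_i\ge R_j$. We use coordinates $(y,t)\in\R^2\times\R$ centred at $x_{ij}$, in which the two surfaces are
\[
t_+(y)=\tfrac\delta2+R_i-\sqrt{R_i^2-|y|^2},\qquad t_-(y)=-\tfrac\delta2-R_j+\sqrt{R_j^2-|y|^2},\qquad \delta=\delta_{ij}.
\]
Put $G_r=\{|y|<r,\ t_-<t<t_+\}$ and $G=G^{ij}=G_{2r_0}$. The parts of $\partial G_r$ on the spheres are its \emph{walls}. The outer normal of a particle is $\nu$. The balls $\Omega_i=B_{10}(X_i)$ have bounded overlap, and each particle has a bounded number of neighbours.

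Let $w$ be divergence free in $B_{2r}(x)$, $r\ge r_0$. Multiply it by a cut-off function and correct the divergence in the annulus. This gives a field in $\cH$ which equals $w$ in $B_r(x)$, vanishes outside $B_{2r}(x)$, and has norm at most $C\|w\|_{H^1(B_{2r}(x))}$. We call it the \emph{cut-off of $w$ at $B_r(x)$}.

\begin{lem}\label{le:local}
Let $w\in\cH$.
\begin{enumerate}
\item[(a)] If $S=\{i\}$ or $S=\{i,j\}\in\cN$, then $\|ew\|_{L^2(B_i)}\le\|Q_Sw\|\le C\|ew\|_{L^2(\Omega_i)}$.
\item[(b)] Let $S$ be as in (a), let $V$ be admissible and $L\geq1$. Suppose that $w$ has the same moments of degree at most $L$ as $V_k$ on $\partial B_k$, $k\in S$. Then $\|w-V_k\|_{H^1(\Omega_i)}\le C\|\nabla w\|_{L^2(\Omega_i)}$ for $k\in S$. For a pair,
\[
\cR_{ij}^L(V^{ij})\le C\|\nabla w\|^2_{L^2(\Omega_i)}.
\]
If $w=V_k$ in $B_k$ for $k=i,j$, the same bound holds for $\cR_{ij}(V^{ij})$.
\end{enumerate}
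\end{lem}

\begin{proof}
The lower bound in (a) holds because $eQ_Sw=ew$ in $B_i$. For the upper bound, subtract from $w$ the rigid motion given by Korn's inequality in $\Omega_i$, and take the cut-off at $B_5(X_i)$. This field has the same image under $Q_S$ as $w$.

In (b), the moments of degree at most one show that $\nabla V_k$ is the mean of $\nabla w$ over $B_k$, and that $w-V_k$ has mean zero on $\partial B_k$. Poincar\'e's inequality gives the first claim. The cut-off of $w-\frac12(V_i+V_j)$ at $B_5(X_i)$ is then a competitor in the minimisation defining $\cR^L_{ij}(V^{ij})$, respectively $\cR_{ij}(V^{ij})$.
\end{proof}

For $0<\rho\le r_0$, let $\Gamma_i^\rho\subset\partial B_i$ be the union of the walls of $G_\rho^{ij}$ over all $j$ with $\delta_{ij}\le\rho^2$. Let $D_i^\rho$ be the set of points at distance between $0$ and $\rho^2/10$ from $B_i$ whose radial projection avoids the walls of the corresponding sets $G^{ij}_{\rho/2}$. This shell is connected and meets no particle.

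\begin{lem}\label{le:ext}
The Bogovski\u{\i} constant of $D_i^\rho$ is at most $C\rho^{-C}$. Every divergence free $w\in H^1(B_i)$ with zero trace on $\Gamma_i^\rho$ has an extension in $\cH$ which vanishes outside $B_i\cup \overline{D_i^\rho}$ and has norm at most $C\rho^{-C}\|w\|_{H^1(B_i)}$.
\end{lem}

\begin{proof}
The shell is a union of $O(\rho^{-4})$ patches which are uniformly Lipschitz after rescaling by $\rho^2$, and whose overlaps of volume at least $c\rho^6$ form a connected graph. Split a function of mean zero among the patches, and pass the mean values along a spanning tree. Solving in each patch then loses only a power of the number of patches.

For the second claim, take an $H^1$ extension of $w$. Multiply it by a function with gradient $O(\rho^{-2})$ which equals $1$ on $\partial B_i\setminus\Gamma_i^\rho$ and vanishes on $\partial D_i^\rho\setminus\partial B_i$. The divergence of the product has mean zero in $D_i^\rho$, because $\int_{\partial B_i}w\cdot\nu=0$. Remove it with the Bogovski\u{\i} operator.
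\end{proof}

The next lemma says that the only obstructions to extending a field from the particles come from the forces and torques and from pairs.

\begin{lem}\label{le:glue}
Let $w,w_0\in\cH$ with $w-w_0\perp\mathcal F_I$. For each contact, let $w_{ij}\in\cH$ and an affine divergence free field $A_{ij}$ satisfy $w=w_{ij}+A_{ij}$ in $B_i\cup B_j$. Then there is $\varphi\in\cH$ with $\varphi=w$ in all particles and
\[
\|\varphi\|^2\le C\Big(\|w_0\|^2+\sum_i\|ew\|_{L^2(B_i)}^2+\sum_{\rm contacts}\big(\|w_{ij}\|^2+|eA_{ij}|^2\big)\Big).
\]
\end{lem}

\begin{proof}
Put $\psi=w-w_0$. Its trace on $\partial B_i$ is orthogonal to the rigid motions, so $\|\psi\|_{H^1(B_i)}\le C\|e\psi\|_{L^2(B_i)}$. The field $\psi_{ij}=w_{ij}+A_{ij}-w_0$ equals $\psi$ in $B_i\cup B_j$. By Korn's inequality,
\[
\|\psi_{ij}\|_{H^1(\Omega_i)}\le C\big(\|e\psi_{ij}\|_{L^2(\Omega_i)}+\|\psi\|_{L^2(B_i)}\big).
\]
Let $\varphi_{ij}$ be the cut-off of $\psi_{ij}$ at $B_{2r_0}(x_{ij})$. The restriction of $\psi-\sum_j\varphi_{ij}$ to $B_i$ vanishes on $\Gamma_i^{r_0}$. Let $\varphi_i$ be its extension from Lemma \ref{le:ext}. Then $\varphi=w_0+\sum\varphi_{ij}+\sum\varphi_i$ equals $w$ in all particles. The estimate follows because the supports have bounded overlap.
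\end{proof}

\begin{proof}[Proof of Theorem \ref{th:SD}(i)]
Let $u=u[V]$, and let $u_L$ be its projection onto $\cM^L$. Lemma \ref{le:local}(b), applied to $u$ and to $u_L$, gives
\begin{equation}\label{eq:pairs}
\sum_{\cN}\cR_{ij}(V^{ij})\le C\cR(V),\qquad |I||E|^2+\sum_{\cN}\cR^L_{ij}(V^{ij})\le C\cR^L(V).
\end{equation}
The first inequality implies $\cS^L\le C\cR$. Now apply Lemma \ref{le:glue} with $w=u$, $w_0=u_L$, $w_{ij}=u_{ij}[V^{ij}]$ and $A_{ij}=\frac12(V_i+V_j)$. Since $\cR(V)\le\|\varphi\|^2$, the second inequality yields
\[
\cR(V)\le C\Big(\cR^L(V)+|I||E|^2+\sum_\cN\cR_{ij}(V^{ij})\Big)\le C\cS^L(V).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:refl}]
All projections in $T$ vanish on $W$, so the upper bound follows from Lemma \ref{le:local}(a). For the lower bound, let $I$ first be finite.

For $g\in U_{ij}$, the functional $(g,\cdot)$ on $W_{ij}$ depends only on the two rigid motions. It is therefore represented by an element of $\mathcal F_{ij}$, which shows $U_{ij}\subset\tilde U_{ij}+\mathcal F_{ij}$.

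Given $w\in\cH$, choose $v\in W$ such that $w'=w-Q_0w-v$ is orthogonal to $\mathcal F_I$. This is possible because elements of $W$ can have arbitrary rigid motions in the particles. Also $w'\perp\tilde U_{ij}$, hence $w'\perp U_{ij}$. The space $W_{ij}$ is the orthogonal sum of $U_{ij}$ and the fields vanishing in $B_i\cup B_j$. Consequently $Q_{ij}w'=w'$ in $B_i\cup B_j$.

Apply Lemma \ref{le:glue} to $w'$ with $w_0=0$, $w_{ij}=Q_{ij}w'$ and $A_{ij}=0$. As $Q_Iw'=Q_I\varphi$, we get
\[
\|Q_Iw'\|^2\le C\Big(\sum_i\|Q_iw'\|^2+\sum_\cN\|Q_{ij}w'\|^2\Big).
\]
We have $Q_Sw'=Q_Sw-Q_SQ_0w$. By the upper bound, applied to $Q_0w$, the right-hand side is at most $C(Tw,w)$. Since $Q_Iw=Q_0w+Q_Iw'$, the lower bound follows.

For countable $I$, apply this to finite sets $I_n\uparrow I$. Their forms $(Tw,w)$ are bounded by that of $I$, and $Q_{I_n}w\to Q_Iw$. The last assertion follows from the spectral theorem.
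\end{proof}

\section{Proof of Theorem \ref{th:SD}(ii) and (iii)}\label{s:formula}

\subsection{Trial stresses and velocities in a gap}

Fix a contact and put
\[
H=t_+-t_-,\qquad \bar t=\tfrac12(t_++t_-),\qquad h=\delta+\kappa|y|^2,
\]
where $\kappa=\frac12(R_i^{-1}+R_j^{-1})\ge1$. With $\mu=\frac14(R_i^{-1}-R_j^{-1})$, we have for $|y|\le2r_0$
\[
h\le H\le(1+C|y|^2)h,\qquad \bar t=\mu|y|^2+O(|y|^4),\qquad |\nabla t_\pm|\le Ch^{1/2}.
\]
All derivatives of $t_\pm$ are bounded uniformly in $\delta$.

A \emph{profile} $\pi=(\tau,p)$ consists of a shear stress $\tau:\R^2\to\R^2$ and a pressure $p:\R^2\to\R$. Let $\cY$ be the completion of the smooth compactly supported profiles in the norm
\[
\|\pi\|_\delta^2=\langle\pi,\pi\rangle=\int_{\R^2}h|\tau|^2+\tfrac1{12}h^3|\nabla p|^2\,dy .
\]
Integrating $\dv(yh^2p^2)$ over $|y|>r$ gives Hardy's inequality
\begin{equation}\label{eq:hardy}
\int_{|y|>r}h^2p^2\le\int_{|y|>r}h^3|\nabla p|^2\qquad(r\ge0).
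\end{equation}
In particular $\cY\subset L^2\times H^1$. Let $\cY_K$ be the closed subspace of profiles whose spectrum, that is, the support of the Fourier transform, lies in $|\xi|\le K$.

If $\pi$ is supported in $|y|\le2r_0$, we define in $G$
\[
\sigma[\pi]=\big(\tau+(t-\bar t)\nabla p\big)\otimes e_3 .
\]
Then
\begin{equation}\label{eq:sigma}
\dv(\sigma[\pi]-p\Id)=0,\qquad \int_G|\sigma[\pi]|^2=\int H|\tau|^2+\tfrac1{12}H^3|\nabla p|^2\,dy .
\end{equation}

Given a slip $v(y)\in\R^2$ and a flux $q(y)\in\R^2$, we define a divergence free field in $G$ by
\[
\varphi[v,q]=(\partial_tA,-\dv_yA),\qquad A=(3\theta^2-2\theta^3)q+\tfrac12\theta^2Hv,\qquad \theta=\frac{t-t_-}H .
\]
It vanishes on the lower wall, and on the upper wall
\begin{equation}\label{eq:trace}
\varphi[v,q]=\big(v,\ -\dv q-\tfrac12H\dv v+v\cdot\nabla\bar t\,\big).
\end{equation}
Since $\partial_t^2A=v/H-12(t-\bar t)q/H^3$, we have
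\begin{equation}\label{eq:dual}
\int_G\sigma[\pi]:\nabla\varphi[v,q]=\int\tau\cdot v-\nabla p\cdot q\,dy,\qquad
\int_G|\partial_t^2A|^2=\int\frac{|v|^2}H+\frac{12|q|^2}{H^3}\,dy.
\end{equation}
Suppose that
\begin{equation}\label{eq:symbol}
|\nabla^kv|\le Mh^{-k/2},\qquad|\nabla^kq|\le Mh^{1-k/2}\qquad(k\le2).
\end{equation}
Then $|A|\le CMh$, and each derivative costs a factor $Ch^{-1}$ in $t$ and $Ch^{-1/2}$ in $y$. Hence
\begin{equation}\label{eq:rem}
|\nabla\varphi[v,q]-\partial_t^2A\otimes e_3|\le CMh^{-1/2}.
\end{equation}

\subsection{The lubrication profile}

Write the rigid motion $J=V_i-V_j$ as
\[
J(y,t)=(a+\omega y^\perp+tb,\ a_3-b\cdot y),\qquad a,b\in\R^2,\quad a_3,\omega\in\R,
\]
and let $|J|=|a|+|a_3|+|b|+|\omega|$. With $\tilde b=b+2\mu a$, set
\[
\tau_*=\frac ah,\qquad p_*=\frac{-\frac32a_3+\frac65\tilde b\cdot y}{\kappa h^2},\qquad q_*=-\frac{h^3}{12}\nabla p_* .
\]
From $h^3\nabla h^{-2}=-4\kappa y$ and $h^3\nabla(\tilde b\cdot y\,h^{-2})=h\tilde b-4\kappa(\tilde b\cdot y)y$ we see that $q_*$ is a polynomial with $\dv q_*=-a_3+\tilde b\cdot y$.

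Fix a smooth radial function $0\le\zeta\le1$ which equals $1$ near $\{|y|\le1\}$ and has compact support in $\{|y|<2\}$. Put $\zeta_r=\zeta(\cdot/r)$ and
\[
\pi_0=(\tau_0,p_0)=\zeta_{r_0}\,(\tau_*,p_*),\qquad
\Lambda^2=|J|^2+\frac{a_3^2}\delta+(|a|^2+|\tilde b|^2)\log\frac1\delta .
\]
The two angular modes of $p_*$ are orthogonal, and direct integration gives
\begin{equation}\label{eq:pi0}
c\Lambda\le\|\pi_0\|_\delta+|J|\le C\Lambda,\qquad\|y\cdot\nabla\pi_0\|_\delta\le C\Lambda,\qquad|\nabla^k\pi_0|\le C_k\Lambda h^{-2-k/2}.
\end{equation}

\begin{lem}\label{le:ref}
There is a divergence free field $U$ in $G$ which equals $J$ on the upper wall, vanishes on the lower wall, and satisfies $|\nabla U-\sigma[\pi_0]|\le C\Lambda h^{-1/2}$. Moreover, if $w\in\cH$ equals $V_i$ in $B_i$ and $V_j$ in $B_j$, then $\Lambda\le C\|\nabla w\|_{L^2(\Omega_k)}$ for $k=i,j$.
\end{lem}

\begin{proof}
Put $v=a+\omega y^\perp+t_+b$. By \eqref{eq:trace}, the trace of $\varphi[v,q]$ on the upper wall is $J$ if
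\[
\dv q=\dv q_*+f,\qquad f=v\cdot\nabla\bar t-2\mu a\cdot y-\tfrac12H\dv v .
\]
Here $|\nabla^kf|\le C|J|h^{(3-k)/2}$ for $k\le2$. We take $q=q_*+y\int_0^1f(\theta y)\theta\,d\theta$ and $U=\varphi[v,q]$. Because $|a_3|\le\sqrt\delta\Lambda$, condition \eqref{eq:symbol} holds with $M=C\Lambda$. Also
\[
|v-a|\le C|J|h^{1/2},\qquad |q-q_*|\le C|J|h^2 .
\]
The first claim now follows from \eqref{eq:rem} and the formula for $\partial_t^2A$.

The field $w-V_j-U$ is divergence free and vanishes on both walls. By \eqref{eq:sigma} and \eqref{eq:dual},
\[
\int_G\sigma[\pi_0]:\nabla(w-V_j)=\int\tau_0\cdot v-\nabla p_0\cdot q\,dy=\|\pi_0\|_\delta^2+O(|J|^2).
\]
Hence $\|\pi_0\|_\delta\le C(\|\nabla(w-V_j)\|_{L^2(G)}+|J|)$. We conclude with Lemma \ref{le:local}(b) and \eqref{eq:pi0}.
\end{proof}

We add the index $ij$ when the contact varies. By the lemma,
\begin{equation}\label{eq:sumL}
\sum_{\rm contacts}\Lambda_{ij}^2\le C\cR(V).
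\end{equation}

\subsection{A formula for the truncation error}

For each contact let
\[
d_{ij}=\dist\nolimits_{\cY}\big(\pi_0^{ij},\cY_{L/R_i}\big)\le C\Lambda_{ij}.
\]
This number depends only on $L$, on the two balls, and on $V_i-V_j$.

\begin{prop}\label{pr:formula}
For $L\ge L_0$,
\[
\Big|\cR(V)-\cR^L(V)-\sum_{\rm contacts}d_{ij}^2\Big|\le CL^{-s}\cR(V).
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{th:SD}(ii)]
For $L<L_0$ the claim follows from (i). For $L\geq L_0$, apply Proposition \ref{pr:formula} to the configuration consisting of a single pair $ij\in\cN$, with the data $V^{ij}$. This gives
\[
|\cR_{ij}(V^{ij})-\cR_{ij}^L(V^{ij})-d_{ij}^2|\le CL^{-s}\cR_{ij}(V^{ij}),
\]
with the same $d_{ij}$ as for the whole configuration, and $d_{ij}=0$ if the pair is not a contact. Sum over $\cN$, use \eqref{eq:pairs}, and subtract the result from the formula for the whole configuration.
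\end{proof}

The proof of the proposition uses three lemmas. The first says that multipoles capture everything except the lubrication profiles. Let $\cO$ be the union of all particles and all gaps $G^{ij}$.

\begin{lem}\label{le:reg}
There is $\beta=\beta(\lambda)>0$ such that, for $u=u[V]$, $0<\rho\le r_0$, $L\ge1$ and $z\perp\cM^L$,
\[
\Big|(u,z)-\sum_{\delta_{ij}\le\rho^2}\int_{G^{ij}}\sigma[\pi_0^{ij}]:\nabla z\Big|\le C\big(\rho^\beta+\rho^{-C}L^{-1/2}\big)\|u\|\,\|\nabla z\|_{L^2(\cO)} .
\]
\end{lem}

The second identifies the part of a lubrication profile which is not captured. Put $\varepsilon=1/30$, and call a contact \emph{tight} if $\delta\le L^{-2+\varepsilon}$. We write $\negl$ for a quantity bounded by $C_kL^{-k}$ for every $k$, with $C_k$ depending only on $k$ and $\lambda$. Let $\mathbb P_L$ be the orthogonal projection onto $\cP_L$ in $L^2(\partial B_i)$.

\begin{lem}\label{le:band}
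Let $L\ge L_0$, fix a contact, and write $d=d_{ij}$.
\begin{enumerate}
\item[(a)] There is a profile $\pi_1$, supported in $|y|\le 2r_0$, with $\|\sigma[\pi_1]\|_{L^2(G)}^2\le d^2+CL^{-s}\Lambda^2$ and
\[
\Big|\int_G\sigma[\pi_0-\pi_1]:\nabla z\Big|\le\negl\,\Lambda\|\nabla z\|_{L^2(B_i\cup B_j)}\qquad\text{for all }z\perp\cM_{ij}^L .
\]
If the contact is not tight, then $\pi_1=0$ and $d=\negl\Lambda$.
\item[(b)] If the contact is tight, there is $\varphi\in\cH$, supported in $B_{r_0}(x_{ij})$ and vanishing in $B_j$, such that $\|\mathbb P_L\varphi\|_{L^2(\partial B_i)}=\negl\Lambda$ and
\[
\|\varphi\|^2\le d^2+CL^{-s}\Lambda^2,\qquad\int_G\sigma[\pi_0]:\nabla\varphi\ge d^2-CL^{-s}\Lambda^2 .
\]
\end{enumerate}
\end{lem}

The third allows us to remove small moments at polynomial cost, however narrow the gaps are.

\begin{lem}\label{le:corr}
Let $\psi\in\cP_L$ with $\int_{\partial B_i}\psi\cdot\nu=0$. There is $\varphi'\in\cH$, supported in $\Omega_i$ and vanishing in all other particles, with $\mathbb P_L\varphi'=\psi$ on $\partial B_i$ and $\|\varphi'\|\le CL^C\|\psi\|_{L^2(\partial B_i)}$.
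\end{lem}

\begin{proof}
Let $\rho=c/L$. Let $0\le\theta\le1$ vanish on $\Gamma_i^\rho$ and equal $1$ outside the doubled caps, with $|\nabla\theta|\le C/\rho$. For $f\in\cP_L$ we have $\|f\|_{L^\infty}\le CL\|f\|_{L^2}$ on the sphere. If $c$ is small, it follows that $\|(1-\theta)f\|_{L^2}\le\frac12\|f\|_{L^2}$. Hence there is $f\in\cP_L$ with $\mathbb P_L(\theta f)=\psi$ and $\|f\|_{L^2}\le2\|\psi\|_{L^2}$.

Since $\nu\in\cP_1$, the field $\theta f$ has zero flux. Its norm in $H^1(\partial B_i)$ is at most $CL\|f\|_{L^2}$. Extend it to a divergence free field in $B_i$ and apply Lemma \ref{le:ext}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:formula}]
Apply Lemma \ref{le:reg} with $\rho$ a sufficiently small negative power of $L$. All tight contacts then satisfy $\delta_{ij}\le\rho^2$. The other contacts can be dropped by Lemma \ref{le:band}(a) and \eqref{eq:sumL}. Thus, for $z\perp\cM^L$,
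\begin{equation}\label{eq:key}
\Big|(u,z)-\sum_{\rm tight}\int_{G^{ij}}\sigma[\pi_0^{ij}]:\nabla z\Big|\le CL^{-s}\|u\|\,\|\nabla z\|_{L^2(\cO)} .
\end{equation}
By Lemma \ref{le:band}(a), we may also replace $\pi_0^{ij}$ by $\pi_1^{ij}$ here. The gaps are disjoint. The Cauchy--Schwarz inequality, followed by the supremum over $\|z\|=1$, therefore gives
\[
\dist(u,\cM^L)^2\le\sum d_{ij}^2+CL^{-s}\|u\|^2 .
\]

For the converse, let $z_0$ be the sum of the fields of Lemma \ref{le:band}(b) over the tight contacts. Their supports are disjoint. By Lemma \ref{le:corr}, applied on each sphere to $\psi=\mathbb P_Lz_0$, there is $z\perp\cM^L$ with $\|z-z_0\|=\negl\|u\|$. Then \eqref{eq:key} and \eqref{eq:sumL} give
\[
\dist(u,\cM^L)^2\ge2(u,z)-\|z\|^2\ge\sum_{\rm tight}d_{ij}^2-CL^{-s}\|u\|^2 .
\]
The contacts which are not tight contribute $\negl\|u\|^2$ to $\sum d_{ij}^2$. We conclude by \eqref{eq:dist}.
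\end{proof}

\begin{proof}[Proof of Theorem \ref{th:SD}(iii)]
Let $z\perp\cM^L$. Apply \eqref{eq:key} to the whole configuration and to each pair $ij\in\cN$ with the data $V^{ij}$. The sums over tight contacts cancel. The sets $\cO$ of the pairs have bounded overlap, so \eqref{eq:pairs} yields
\[
\Big|\Big(u-\sum_\cN u_{ij}[V^{ij}],z\Big)\Big|\le CL^{-s}\|u\|\|z\|.\qedhere
\]
\end{proof}

\begin{rem}
The usual truncation by vector spherical harmonics of order at most $L$ gives a space between $\cM^{L-1}$ and $\cM^{L+1}$. By \eqref{eq:dil} below, changing $L$ by one changes $d_{ij}^2$ by $O(L^{-1})\Lambda_{ij}^2$. So Proposition \ref{pr:formula} and Theorem \ref{th:SD}(ii) also hold for that truncation when $L\geq L_0+1$.
\end{rem}

\section{Proof of Lemma \ref{le:reg}}\label{s:reg}

Let $p_u$ be the pressure of $u$, and let $m_i=\|\nabla u\|_{L^2(\Omega_i)}$. In the fluid domain define
\[
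\Xi=\nabla u-\sum\sigma[\pi_0^{ij}]\mathbf 1_{G^{ij}},\qquad\Pi=p_u-\sum p_0^{ij}\mathbf 1_{G^{ij}},\qquad\Sigma=\Xi-\Pi\Id ,
\]
where the sums run over $\delta_{ij}\le\rho^2$. These fields are smooth up to the boundary, and $\dv\Sigma=0$ by \eqref{eq:sigma}. By Lemmas \ref{le:local} and \ref{le:ref}, $|\nabla V_i|+|\nabla V_j|+\Lambda_{ij}\le Cm_i$ at each contact, and likewise with $m_j$.

\medskip
\emph{Step 1: the pressure in a gap.} Fix a contact with $\delta\le\rho^2$. For $\rho\le r\le r_0$ put $G_r'=G_{2r}\setminus \overline{G_r}$, and let $\bar\Pi_r$ be the mean of $\Pi$ over $G_r'$. The map $(y,t)\mapsto(y/r,t/r^2)$ sends $G_r'$ to a domain with a uniformly bounded Bogovski\u{\i} constant. Scaling back by $\phi=(r\tilde\phi_1,r\tilde\phi_2,r^2\tilde\phi_3)(y/r,t/r^2)$ shows that the constant of $G_r'$ is at most $C/r$. Therefore
\begin{equation}\label{eq:press}
\|\Pi-\bar\Pi_r\|_{L^2(G_r')}\le Cr^{-1}\|\Xi\|_{L^2(G_r')}.
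\end{equation}
Integration in $t$ gives $\|w\|_{L^2(G_r')}\le Cr^2\|\nabla w\|_{L^2(G_r')}+Cr\|w\|_{L^2(\text{upper wall})}$. Hence, for $w\in H^1(G)$,
\begin{equation}\label{eq:cut}
\Big|\int_G(\Sigma+\bar\Pi_r\Id):w\otimes\nabla\zeta_r\Big|\le C\|\Xi\|_{L^2(G_r')}\big(\|\nabla w\|_{L^2(G_r')}+r^{-1}\|w\|_{L^2(\text{upper wall})}\big).
\end{equation}

\medskip
\emph{Step 2: decay towards the contact point.} The field $w=u-V_j-U$ is divergence free and vanishes on both walls. By Lemma \ref{le:ref}, $\|\nabla w-\Xi\|_{L^2(G_{2r})}\le Cm_ir$. Test $\dv(\Sigma+\bar\Pi_r\Id)=0$ with $\zeta_rw$ and use \eqref{eq:cut}. For $\cE(r)=\|\Xi\|_{L^2(G_r)}^2$ we obtain
\[
\cE(r)\le C\big(\cE(2r)-\cE(r)\big)+Cm_i^2r^2\qquad(\rho\le r\le r_0).
\]
Thus $\cE(r)\le\frac C{C+1}\cE(2r)+Cm_i^2r^2$. Since $\cE(2r_0)\le Cm_i^2$, iteration gives a $\beta\in(0,1)$ with
\begin{equation}\label{eq:decay}
\|\Xi\|_{L^2(G_{2\rho})}\le C\rho^\beta m_i .
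\end{equation}

\medskip
\emph{Step 3: the stress away from the contact points.} Let $\Pi_i$ be the mean of $\Pi$ over $D_i^\rho$. In this shell the terms subtracted in $\Xi$ and $\Pi$ are bounded by $C\rho^{-C}m_i$, by \eqref{eq:pi0}. Lemma \ref{le:ext} gives $\|\Pi-\Pi_i\|_{L^2(D_i^\rho)}\le C\rho^{-C}m_i$.

Within distance $c\rho^2$ of a point of $\partial B_i\setminus\Gamma_i^\rho$, the fluid lies in $D_i^\rho$, and $u-V_i$ solves the Stokes equations with zero boundary values. The local boundary estimates for these equations \cite[Section IV.5]{Galdi} bound the velocity gradient and the pressure pointwise by their $L^2$ norms, at the cost of a power of $\rho$. So
\begin{equation}\label{eq:point}
|\Sigma+\Pi_i\Id|\le C\rho^{-C}m_i\qquad\text{on }\partial B_i\setminus\Gamma_i^\rho .
\end{equation}
Write $\Pi_{ij}$ for $\bar\Pi_\rho$ at the contact $ij$. The set $G_\rho'$ meets $D_i^\rho$ in a volume at least $c\rho^4$, so \eqref{eq:press} implies
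\begin{equation}\label{eq:const}
|\Pi_{ij}-\Pi_i|\le C\rho^{-C}m_i .
\end{equation}
The same holds for the particle $j$.

\medskip
\emph{Step 4: conclusion.} Let $z\perp\cM^L$. Its trace on $\partial B_i$ contains only spherical harmonics of degree above $L$. Comparison with the harmonic extension gives
\begin{equation}\label{eq:hf}
\|z\|_{L^2(\partial B_i)}\le CL^{-1/2}\|\nabla z\|_{L^2(B_i)} .
\end{equation}
Also $\int_{B_i}\nabla u:\nabla z=\int_{\partial B_i}(\nabla V_i)\nu\cdot z=0$ and $\int_{\partial B_i}z\cdot\nu=0$. The quantity to be estimated therefore equals
\[
\int_{\rm fluid}\Sigma:\nabla z=-\sum_i\int_{\partial B_i}(\Sigma+\Pi_i\Id)\nu\cdot z .
\]
On $\partial B_i$ we insert the partition of unity formed by the functions $\zeta_\rho$ on the walls of the contacts with $\delta_{ij}\le\rho^2$, and a remainder which vanishes on $\Gamma_i^\rho$. In the terms containing $\zeta_\rho$ we replace $\Pi_i$ by $\Pi_{ij}$. By \eqref{eq:point}--\eqref{eq:hf}, the remainder and the error of this replacement are bounded by $C\rho^{-C}L^{-1/2}m_i\|\nabla z\|_{L^2(B_i)}$.

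The two terms which are left for a contact add up to
\[
\int_G(\Sigma+\Pi_{ij}\Id):\nabla(\zeta_\rho z)=\int_G\zeta_\rho\,\Xi:\nabla z+\int_G(\Sigma+\Pi_{ij}\Id):z\otimes\nabla\zeta_\rho .
\]
By \eqref{eq:cut}, \eqref{eq:decay} and \eqref{eq:hf}, this is at most
\[
Cm_i\big(\rho^\beta\|\nabla z\|_{L^2(G)}+\rho^{-1}L^{-1/2}\|\nabla z\|_{L^2(B_i)}\big).
\]
Summation and $\sum m_i^2\le C\|u\|^2$ finish the proof.\qed

\section{Proof of Lemma \ref{le:band}}\label{s:band}

By homogeneity we assume $\Lambda=1$. We take $L$ large and put
\[
\eta=L^{-\varepsilon/4},\qquad\ell_0=L^{-1+\varepsilon/2},\qquad\ell=L^{-1+\varepsilon},\qquad K_0=\frac L{R_i},\qquad K_\pm=(1\pm\eta)K_0 .
\]
The contact is tight if and only if $\delta\le\ell_0^2$.

\subsection{The planar problem}

We call $\alpha\in C^\infty(\R^2)$ \emph{slow} if it is supported in $|y|\le2r_0$ and $|\nabla^k\alpha|\le C_kL^C\ell_0^{-k}$ for all $k$. The function $\pi_0$ is slow if the contact is not tight. In any case $\zeta_r$ and $(1-\zeta_r)\pi_0$ are slow for $\ell_0\le r\le\ell$. Both statements follow from \eqref{eq:pi0}.

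\begin{lem}\label{le:slow}
Let $\alpha$ be slow, and let $F$ be bounded by $L^C$ with spectrum in $|\xi|\le K\le2K_0$. Then $\alpha F$ is the sum of a Schwartz function with spectrum in $|\xi|\le K+\eta K_0/4$ and a function which is $\negl$ in every Schwartz seminorm.
\end{lem}

\begin{proof}
Split $\alpha$ with the Fourier multiplier $\zeta_{\eta K_0/8}$. For $|\xi|\ge\eta K_0/8$ we have $\ell_0|\xi|\ge c|\xi|^{\varepsilon/4}$, so the high frequency part is $\negl$ in every Schwartz seminorm. The derivatives of $F$ are polynomially bounded in $L$ by Bernstein's inequality.
\end{proof}

Write $\pi_0=\pi_K+\tilde\pi_K$ with $\pi_K=(\tau_K,p_K)\in\cY_K$ and $\tilde\pi_K\perp\cY_K$. Put $d_K=\|\tilde\pi_K\|_\delta$, so that $d=d_{K_0}$. If the contact is not tight, Lemma \ref{le:slow} with $F=1$ gives $d=\negl$.

\begin{lem}\label{le:planar}
For $K\le K'\le2K$,
\begin{equation}\label{eq:dil}
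\|\tilde\pi_K-\tilde\pi_{K'}\|_\delta^2=d_K^2-d_{K'}^2\le C(K'/K-1).
\end{equation}
For $K=K_\pm$ and all $k$,
\begin{equation}\label{eq:bern}
|\nabla^k\tau_K|\le C_kL^{k+2},\qquad|\nabla^kp_K|\le C_kL^{k+3}.
\end{equation}
If the contact is tight and $K=K_\pm$, then $\tilde\pi_K=(\tilde\tau,\tilde p)$ satisfies
\begin{equation}\label{eq:conc}
\int_{|y|>\ell}h|\tilde\tau|^2+h^3|\nabla\tilde p|^2+h^2\tilde p^2\le CL^{-s}.
\end{equation}
\end{lem}

\begin{proof}
Let $\theta=K'/K$. The dilation $\pi\mapsto\pi(\cdot/\theta)$ maps $\cY_{K'}$ to $\cY_K$. It has norm at most $\theta^3$, because $h(\theta y)\le\theta^2h(y)$. By \eqref{eq:pi0}, $\|\pi_0(\cdot/\theta)-\pi_0\|_\delta\le C(\theta-1)$. Hence $d_K\le\theta^3d_{K'}+C(\theta-1)$. This gives \eqref{eq:dil}, in which the equality holds because the spaces are nested.

If $F$ has spectrum in $|\xi|\le K$, then in $L^2(\R^2)$ we have $\|F\|^2\le\|yF\|\|\nabla F\|\le K\|yF\|\|F\|$. Thus $\|F\|\le K\|yF\|$, and by the Cauchy--Schwarz inequality $\|F\|\le K^2\||y|^2F\|$. Together with $\|\pi_K\|_\delta\le C$ and \eqref{eq:hardy}, this yields $\|\tau_K\|_{L^2}\le CK$ and $\|p_K\|_{L^2}\le CK^2$. Bernstein's inequality gives \eqref{eq:bern}.

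Now let the contact be tight, and let $\ell_0\le r\le\ell$. On $r<|y|<2r$ the weight $h$ is comparable to $r^2$. So the profile
\[
\pi=(1-\zeta_r)\tilde\pi_K=(1-\zeta_r)\pi_0-\pi_K+\zeta_r\pi_K
\]
is bounded in $\cY$, by \eqref{eq:hardy}. By Lemma \ref{le:slow}, it is within $\negl$ of $\cY_{K'}$, where $K'=K+\eta K_0$. Therefore \eqref{eq:dil} implies
\[
|\langle\tilde\pi_K,\pi\rangle|\le|\langle\tilde\pi_K-\tilde\pi_{K'},\pi\rangle|+\negl\le C\eta^{1/2}.
\]
Let $\cE(r)=\int_{|y|>r}h|\tilde\tau|^2+\frac1{12}h^3|\nabla\tilde p|^2$. Expanding $\langle\tilde\pi_K,\pi\rangle$, and using \eqref{eq:hardy} for the term containing $\nabla\zeta_r$, we find
\[
\cE(2r)\le C\big(\cE(r)-\cE(2r)\big)^{1/2}\cE(r)^{1/2}+C\eta^{1/2}.
\]
By Young's inequality, $\cE(2r)\le(1-c)\cE(r)+C\eta^{1/2}$. Iteration from $\ell_0$ to $\ell=L^{\varepsilon/2}\ell_0$ gives $\cE(\ell)\le CL^{-s}$. With \eqref{eq:hardy}, this proves \eqref{eq:conc}.
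\end{proof}

\subsection{Low frequencies: proof of (a)}

Let $\pi_1=\zeta_\ell\tilde\pi_{K_-}$ if the contact is tight, and $\pi_1=0$ otherwise. In the tight case, \eqref{eq:sigma}, \eqref{eq:conc} and \eqref{eq:dil} give
\[
\|\sigma[\pi_1]\|^2_{L^2(G)}\le(1+C\ell^2)\big(d_{K_-}^2+CL^{-s}\big)\le d^2+CL^{-s}.
\]
The profile $\pi=(\tau,p)=\pi_0-\pi_1$ equals $(1-\zeta_\ell)\pi_0+\zeta_\ell\pi_{K_-}$ in the tight case and $\pi_0$ otherwise. By \eqref{eq:sigma},
\[
\int_G\sigma[\pi]:\nabla z=\int_{\rm walls}f\cdot z,\qquad f=(p\Id-\sigma[\pi])\nu .
\]
Extend $f$ by zero to $\partial B_k$, $k=i,j$. In view of \eqref{eq:hf}, it suffices to show that $f$ is uniformly within $\negl$ of $\cP_L$ on $\partial B_k$.

On this sphere, $f$ is the restriction of a finite sum of functions $\chi(t)\alpha(y)F(y)$. Here $\chi$ is a fixed cut-off function which selects the wall, $\alpha$ is slow, and $F$ is $1$ or a component of $\tau_{K_-}$, $p_{K_-}$ or $\nabla p_{K_-}$. Apply Lemma \ref{le:slow}, and split $\chi$ in the same way. Up to a uniform error $\negl$, $f$ is then a superposition, of total mass at most $L^C$, of plane waves $e^{\mathrm i\xi\cdot x}$ with $|\xi|\le(1-\eta/2)K_0$.

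Since $R_k\le R_i$, each of these waves is on $\partial B_k$ a constant of modulus one times $e^{\mathrm i\Theta x'}$. Here $x'\in[-1,1]$ is an affine function of $x$, and $0\le\Theta\le(1-\eta/2)L$. We use Bernstein's approximation theorem \cite[Theorem 8.2]{Tre}: a function analytic and bounded by $M$ inside the ellipse with semi-axes $\cosh\eta$ and $\sinh\eta$ is within $2Me^{-L\eta}/(e^\eta-1)$ of a polynomial of degree $L$ on $[-1,1]$. With $M=e^{\Theta\sinh\eta}$, the error is at most $C\eta^{-1}e^{-c\eta^2L}=\negl$. This proves (a).

\subsection{High frequencies: proof of (b)}

Let $\tilde\pi=\tilde\pi_{K_+}=(\tilde\tau,\tilde p)$, and define $\tilde v=h\tilde\tau$ and $\tilde q=-\frac1{12}h^3\nabla\tilde p$. Then
\begin{equation}\label{eq:tilde}
\langle\tilde\pi,(\tau,p)\rangle=\int\tau\cdot\tilde v-\nabla p\cdot\tilde q,\qquad d_{K_+}^2=\int\frac{|\tilde v|^2}h+\frac{12|\tilde q|^2}{h^3}.
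\end{equation}

\medskip
\emph{Step 1: localisation.} For $|y|\le2\ell$ we have $h\le C\ell^2$, $\tilde v=a-h\tau_{K_+}$ and $\tilde q=q_*+\frac1{12}h^3\nabla p_{K_+}$. Since $L\ell=L^\varepsilon$ and $|a_3|\le\sqrt\delta$, the bounds \eqref{eq:bern} give in this disc
\begin{equation}\label{eq:vq}
\begin{gathered}
|\nabla^k\tilde v|\le C_kL^{(k+2)\varepsilon}\ell^{-k},\qquad|\nabla^k\tilde q|\le C_kL^{(k+4)\varepsilon}\ell^{2-k},\\
|\tilde q|\le CL^{4\varepsilon}h,\qquad|\nabla\tilde q|\le CL^{5\varepsilon}h^{1/2}.
\end{gathered}
\end{equation}
By \eqref{eq:tilde} and Lemma \ref{le:slow},
\[
\iota:=\int\nabla\zeta_\ell\cdot\tilde q=-\langle\tilde\pi,(0,\zeta_\ell)\rangle=\negl .
\]
Let $\psi=\ell^{-2}\psi_1(\cdot/\ell)$, where $\psi_1$ is a fixed bump function of integral one in $\{1<|y|<2\}$. Let $q'$ be the Bogovski\u{\i} solution of $\dv q'=\nabla\zeta_\ell\cdot\tilde q-\iota\psi$ in the annulus $\{\ell<|y|<2\ell\}$. We put
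\[
v=\zeta_\ell\tilde v,\qquad q=\zeta_\ell\tilde q-q',\qquad\text{so that}\qquad\dv q=\zeta_\ell\dv\tilde q+\iota\psi .
\]
After rescaling the annulus, the Bogovski\u{\i} estimates from $L^2$ to $H^1$ and from $H^3$ to $H^4\subset C^2$ give
\[
\|q'\|_{L^2}\le C\|\tilde q\|_{L^2(\ell<|y|<2\ell)}+\negl,\qquad|\nabla^kq'|\le CL^{7\varepsilon}\ell^{2-k}\quad(k\le2).
\]
Hence, by \eqref{eq:conc},
\begin{equation}\label{eq:close}
\int\frac{|v-\tilde v|^2}h+\frac{12|q-\tilde q|^2}{h^3}\le CL^{-s}.
\end{equation}
Moreover, with $M=CL^{7\varepsilon}$, the pair $(v,q)$ satisfies \eqref{eq:symbol}, as well as $|\nabla^kv|\le M\ell^{-k}$ and $|\nabla^kq|\le M\ell^{2-k}$ for $k\le2$.

\medskip
\emph{Step 2: the field and its energy.} Let $\varphi=(\partial_tA,-\dv_yA)$, where $A$ is the potential of $\varphi[v,q]$ in the gap, $A=0$ below it, and
\[
A=\big(q+\tfrac12Hv+(t-t_+)v\big)\chi(t/\ell)
\]
above it. Here $\chi=1$ on $[-1,1]$ and $\chi=0$ outside $[-2,2]$. The potential is $C^1$ across both walls. So $\varphi\in\cH$, it is supported in $B_{4\ell}(x_{ij})$, and it vanishes in $B_j$.

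Above the gap, $|\nabla\varphi|\le CM/\ell$ on a set of volume $C\ell^3$. In the gap, \eqref{eq:rem} gives $\|\nabla\varphi-\partial_t^2A\otimes e_3\|_{L^2}\le CM\ell$. Both contributions to the norm are at most $CM\ell^{1/2}\le CL^{-1/4}$. Since $H\ge h$, it follows from \eqref{eq:dual}, \eqref{eq:tilde} and \eqref{eq:close} that
\[
\|\varphi\|^2\le d_{K_+}^2+CL^{-s},\qquad\int_G\sigma[\pi_0]:\nabla\varphi\ge\langle\tilde\pi,\pi_0\rangle-CL^{-s}=d_{K_+}^2-CL^{-s}.
\]
By \eqref{eq:dil}, we may replace $d_{K_+}$ by $d$.

\medskip
\emph{Step 3: the moments.} Let $f\in\cP_L$ with $\|f\|_{L^2(\partial B_i)}=1$, and write $f(y,t_+)(1+|\nabla t_+|^2)^{1/2}=(g,g_3)$ with $g\in\R^2$. By \eqref{eq:trace}, \eqref{eq:tilde} and integration by parts,
\[
\int_{\partial B_i}f\cdot\varphi=\langle\tilde\pi,\pi_f\rangle+\negl,\qquad
\pi_f=\zeta_\ell\Big(g+g_3\nabla\bar t+\tfrac12\nabla(Hg_3),\ -g_3\Big).
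\]
As $\tilde\pi\perp\cY_{K_+}$, it remains to prove that $\dist(\pi_f,\cY_{K_+})=\negl$.

The components of $\pi_f$ are sums of functions $F=\alpha(y)f_n(y,t_+(y))$ and of their first derivatives, where $f_n$ is a component of $f$. The amplitude $\alpha$ is supported in $|y|\le2\ell$ and satisfies $|\nabla^k\alpha|\le C_k\ell^{-1-k}$. We claim that
\begin{equation}\label{eq:nonstat}
|\hat F(\xi)|\le C_k|\xi|^{-k}\qquad\text{for all $k$ and }|\xi|\ge(1+\eta/2)K_0 .
\end{equation}
The same bound then holds for the derivatives of $\hat F$, which only change $\alpha$. A smooth Fourier cut-off between $(1+\eta/2)K_0$ and $K_+$ then gives the required approximation.

To prove \eqref{eq:nonstat}, rotate so that $\xi=(|\xi|,0)$. Fix $y_2$ and substitute $y_1=\varrho\sin\vartheta$, where $\varrho=(R_i^2-y_2^2)^{1/2}$. Along this circle, $f_n$ is a trigonometric polynomial in $\vartheta$ of degree at most $L$. Its coefficients are bounded by $\|f\|_{L^\infty}\le CL$. For $|m|\le L$, the phase $m\vartheta-|\xi|\varrho\sin\vartheta$ has on the support of $\alpha$ a derivative of modulus at least
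\[
|\xi|R_i(1-C\ell^2)-L\ge c\eta|\xi| ,
\]
and its higher derivatives are $O(|\xi|)$. Since $\ell\le\eta$, each integration by parts in $\vartheta$ gains a factor $C(\eta\ell|\xi|)^{-1}\le C|\xi|^{-3\varepsilon/4}$. This proves \eqref{eq:nonstat}, and with it Lemma \ref{le:band}.\qed

\section{Proof of Corollary \ref{co:mob} and Proposition \ref{pr:nec}}\label{s:rest}

\begin{proof}[Proof of Corollary \ref{co:mob}]
We use the same letters for the quadratic forms and the associated bilinear forms. The difference $V'=V^L-V$ consists of rigid motions, so the Euler--Lagrange equations give $\cS^L(V^L,V')=F(V')=\cR(V,V')$. By Theorem \ref{th:SD}(i), (ii) and polarisation,
\[
c\,\cR(V')\le\cS^L(V')=(\cR-\cS^L)(V,V')\le CL^{-s}\cR(V)^{1/2}\cR(V')^{1/2}.
\]
The statement on the minimal values is immediate from Theorem \ref{th:SD}(ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:nec}]
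(a) We may assume that $n$ is large. Place unit balls at $X_k=(2+\delta)ke_3$, $k=1,\dots,n$. Fix $w_0\in\cH$ which equals $(-x_1/2,-x_2/2,x_3)$ in the ball of radius $10(n+D)$ around the origin, and put $w=w_0-Pw_0$. There are at most $C_Dn$ sets $S$ in $T_D$. For each of them, a cut-off of $w_0$ minus a constant shows $\|Q_Sw\|=\|Q_Sw_0\|\le C_D$. Hence $(T_Dw,w)\le C_Dn$.

The norm of $Pw_0$ is bounded independently of $\delta$. By Lemma \ref{le:ref}, the axial velocities of consecutive balls in $Pw_0$ differ by $O(\sqrt\delta)$. If $\delta$ is small, depending on $n$ and $D$, the mean of $w\cdot e_3$ over $B_k$ is therefore within $1$ of $2k-k_0$, for some $k_0\in\R$. Its modulus exceeds $cn$ for at least $cn$ values of $k$. Sobolev's inequality gives $\|w\|^2\ge c\|w\|_{L^6}^2\ge cn^{7/3}$.

(b) Take $n^3$ unit balls centred in a cube of the lattice $3\mathbb Z^3$, and let $V_i=e_3$. Comparison with an enclosing ball gives $\cR(V)\le Cn$. All terms of \eqref{eq:SD} are nonnegative, and at least $cn^3$ pairs are translates of one another. So it suffices to show that $u_{ij}[e_3,e_3]\notin\cM_{ij}^L$.

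Suppose that this field equals $g_i+g_j$ with $g_k\in\cM_k^L$. A single layer potential with polynomial density is a polynomial inside its ball. Hence $g_j=e_3-g_i$ is a polynomial in $B_i$. It is analytic outside $\overline{B_j}$ and decays at infinity, so it vanishes there. A single layer potential with zero trace is zero, so $g_j=0$. In the same way $g_i=0$, which is a contradiction.
\end{proof}

\end{document}
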